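\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Curvature of convex level sets]{A short proof of the Guan--Xu estimate for the curvature of convex level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the lower bound of Guan and Xu for the principal curvatures of the level surfaces of quasiconcave solutions to $F(D^2u,Du,u,x)=0$ in a convex ring. It consists of a second derivative test at one point, and it removes one of the three terms in their bound. The same computation also yields their constant rank theorem.
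\end{abstract}

\maketitle

\section{Introduction}

For many elliptic boundary value problems, convexity of the domain forces the solution to be \emph{quasiconcave}, that is, to have convex superlevel sets. Classical results of this kind are due to Gabriel \cite{Ga}, Lewis \cite{Le}, Caffarelli--Spruck \cite{CS} and Korevaar \cite{Ko}. Bianchini--Longinetti--Salani \cite{BLS} treated the fully nonlinear equation
\begin{equation}\label{eq}
F(D^2u,Du,u,x)=0
\end{equation}
in a convex ring $\Omega=\Omega_0\setminus\overline{\Omega_1}$, where $\Omega_1\Subset\Omega_0\subset\R^n$ are bounded convex domains and $n\ge2$, with boundary values
\begin{equation}\label{bc}
u=0\ \text{ on }\partial\Omega_0,\qquad u=1\ \text{ on }\partial\Omega_1 .
\end{equation}
In this setting $u$ is called quasiconcave if the sets $\{u\ge c\}\cup\overline{\Omega_1}$ are convex.

Guan and Xu \cite{GX} bounded the principal curvatures of the level surfaces of such solutions from below by those of $\partial\Omega$. They deduced the bound from two constant rank theorems, one for the Weingarten tensor and one for a shift of it. Both rest on a long computation with the test function $\sigma_{l+1}+\sigma_{l+2}/\sigma_{l+1}$ of Bian--Guan \cite{BG}, extending the one in \cite{BGMX}. A parabolic version is given in \cite{CSh}. Estimates for harmonic functions and some semilinear equations can be found in \cite{CMY}, and a two-point proof for harmonic functions in \cite{We}. The purpose of this note is to prove the Guan--Xu estimate directly, with no constant rank theorem and no strong maximum principle.

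\medskip

We first fix the notation. Let $\Upsilon$ be an open set of symmetric $n\times n$ matrices, and let $F=F(r,p,u,x)$ be of class $C^2$ on $\Upsilon\times\R^n\times\R\times\Omega$. Solutions are understood to satisfy $D^2u\in\Upsilon$. We write $F^{\alpha\beta}$ for $\partial F/\partial r_{\alpha\beta}$ evaluated along the solution.

\begin{definition}
For a unit vector $\theta\in\R^n$, let $\mathscr B_\theta$ consist of the symmetric $(n+1)\times(n+1)$ matrices
\[
\mathbf B=\begin{pmatrix}\widetilde B&q\\ q^T&\chi\end{pmatrix}
\quad\text{with}\quad \widetilde B\theta=0,\quad \widetilde B<0\text{ on }\theta^\perp,\quad t:=q\cdot\theta>0 .
\]
These matrices are invertible. Let $[\mathbf B^{-1}]$ be the upper left $n\times n$ block of $\mathbf B^{-1}$, and for $c\in\R$ put
\[
\Gamma_F(\theta,c)=\big\{(\mathbf B,x)\in\mathscr B_\theta\times\Omega:\ t^{-1}[\mathbf B^{-1}]\in\Upsilon,\ \ F(t^{-1}[\mathbf B^{-1}],t^{-1}\theta,c,x)\ge0\big\}.
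\]
\end{definition}

These sets were introduced in \cite{BLS}. It is shown there that, for proper degenerate elliptic operators with a comparison principle, their convexity makes classical solutions of \eqref{eq}--\eqref{bc} without critical points quasiconcave. As in \cite{GX}, our hypotheses on $F$ are
\begin{gather}
(F^{\alpha\beta})>0,\label{ell}\\
\Gamma_F(\theta,c)\ \text{ is locally convex for each }(\theta,c).\label{str}
\end{gather}
Where $Du\ne0$, we denote by $\kappa_1\le\dots\le\kappa_{n-1}$ the principal curvatures of the level surfaces with respect to the normal $Du/|Du|$. They are nonnegative when the superlevel sets are locally convex.

The local result is the following constant rank theorem. It applies in particular to the region between two convex level surfaces.

\begin{theorem}\label{thm:rank}
Let $U\subset\Omega$ be open and connected, and let $u\in C^3(U)$ solve \eqref{eq} with $Du\ne0$ and $\kappa_1\ge0$. If \eqref{ell} and \eqref{str} hold, then the second fundamental form of the level surfaces of $u$ has constant rank in $U$.
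\end{theorem}

For the global result, which is the main one, set
\[
\kappa^c=\min\{\kappa_1(x):\ x\in\overline\Omega,\ u(x)=c\},
\]
and assume that there are constants $\lambda,d_0>0$ with
\begin{equation}\label{unif}
(F^{\alpha\beta})\ge\lambda I,\qquad |Du|\ge d_0\qquad\text{in }\Omega .
\end{equation}

\begin{theorem}\label{thm:main}
Let $u\in C^3(\Omega)\cap C^2(\overline\Omega)$ be a quasiconcave solution of \eqref{eq}--\eqref{bc} with $\|u\|_{C^3}<\infty$. If \eqref{str} and \eqref{unif} hold, then
\begin{equation}\label{est}
\kappa^c\ge\min\{\kappa^0e^{Ac},\ \kappa^1e^{A(c-1)}\}\qquad\text{for all }c\in[0,1],
\end{equation}
where $A>0$ depends only on $n$, $\lambda$, $d_0$, $\|F\|_{C^2}$ and $\|u\|_{C^3}$.
\end{theorem}

Quasiconcavity and the gradient bound are standing assumptions in \cite{GX} as well, and the proofs there take $u\in C^{3,1}$. The minimum in \cite{GX} contains a third entry $\lambda e^{A(c-1)}/(100\varpi)$, where $\varpi$ measures the second derivatives of $F$ in $r$. It is removed there for quasilinear equations and under the stronger structural condition of \cite{BGMX}. Thus \eqref{est} implies the estimate of \cite{GX} and shows that the third entry is never needed.

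\medskip

The proof writes the level surfaces as graphs $x_n=v(y,s)$, with the level as a coordinate, and solves the equation for $v_{ss}$. Condition \eqref{str} then says that one function is concave. Since $v_{yy}$ dominates the Weingarten tensor, that tensor never has to be differentiated. Finally, we compare $\kappa_1$ with a monotone function of $u$. At a contact point $\kappa_1$ is automatically positive, and the only error terms that could involve the reciprocal of a small curvature vanish.

Several ingredients are borrowed. The graph coordinates are classical (see \cite[\S2.3]{Zh}), and they turn the problem into one of partial convexity, as studied in \cite{Ch}. The variables in Lemma \ref{lem:str} are the derivatives of the support function used in \cite{LS,BLS}, and that lemma plays the role of Section 2 of \cite{GX}. The weight $e^{Au}$ is from \cite{GX}. Discarding the rows that belong to small eigenvalues is standard in constant rank theorems \cite{BG,GX,SW}. Touching an eigenvalue from below and testing on moving vectors follows Brendle--Choi--Daskalopoulos \cite[Lemma 5]{BCD} and Bryan--Ivaki--Scheuer \cite{BIS}; see also \cite{OY}. In Theorem \ref{thm:rank}, the use of a concave homogeneous function to absorb gradient terms is the idea of \cite{BG}, although our function is different. No result from these papers is used in the proofs.

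Section 2 translates \eqref{str} into graph coordinates. Section 3 contains the second derivative test. The theorems are proved in Section 4, independently of each other.

\section{The structural condition}

In this section and the next, $u$ is a $C^3$ solution of \eqref{eq} near a point $x_0$, with $Du\neq0$ and $\kappa_1\ge0$, and \eqref{ell}, \eqref{str} hold. Latin indices run from $1$ to $n-1$ and Greek indices from $1$ to $n$. The letter $C$ denotes positive constants that depend only on $n$ and on upper bounds at $x_0$ for $|Du|^{-1}$, for $|(F^{\alpha\beta})^{-1}|$, for the derivatives of $u$ of orders one to three, and for those of $F$ of orders one and two.

A rigid motion of $\R^n$ transforms the sets $\Gamma_F$ by affine maps, so it preserves \eqref{str}. We may therefore assume that $x_0=0$, that $Du(0)$ is a positive multiple of $e_n$, and that $e_1,\dots,e_{n-1}$ are principal directions for $\kappa_1,\dots,\kappa_{n-1}$. Let $c=u(0)$. Define a $C^3$ function $v$ of $z=(y,s)\in\R^{n-1}\times\R$ near $z=0$ by
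\[
u(y,v(y,s))=c+s,\qquad v(0)=0 .
\]
The graph of $v(\cdot,s)$ is a level surface. Its metric is $I+v_yv_y^T$ and its second fundamental form is $v_{yy}/\sqrt{1+|v_y|^2}$. Hence
\[
v_{yy}\ge0,\qquad v_y(0)=0,\qquad v_{yy}(0)=\diag(\kappa_1,\dots,\kappa_{n-1}).
\]
Here and in the rest of Sections 2 and 3, $\kappa_i$ without an argument means $\kappa_i(x_0)$. We put
\[
J=(P,b,t,x,p,s)=\big(v_{yy},\,v_{ys},\,v_s,\,(y,v),\,v_y,\,s\big),\qquad d=v_{ss}.
\]
Differentiating the definition of $v$ twice gives
\begin{equation}\label{jet}
Du=\frac{(-p,1)}t,\qquad
D^2u=-\frac1t\,E^{-T}\begin{pmatrix}P&b\\ b^T&d\end{pmatrix}E^{-1},\qquad
E=\begin{pmatrix}I&0\\ p^T&t\end{pmatrix}.
\end{equation}
Substituting \eqref{jet} into $F$ defines a $C^2$ function $G(d,J)$. Its derivative with respect to the block matrix in \eqref{jet} is $-t^{-1}E^{-1}(F^{\alpha\beta})E^{-T}$. In particular $G_d=-t^{-3}F^{nn}<0$ at the origin, where $t=1/|Du|$. By the implicit function theorem there is a $C^2$ function $f$ such that, near $(v_{ss}(0),J(0))$,
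\begin{equation}\label{ift}
G(d,J)\ge0\iff d\le f(J),
\end{equation}
and equation \eqref{eq} becomes
\begin{equation}\label{veq}
v_{ss}=f(J).
\end{equation}
The principal part of its linearization is
\[
L=a^{\alpha\beta}\partial_{\alpha\beta}:=\partial_{ss}-f_{P_{kl}}\partial_{kl}-f_{b_k}\partial_{ks},
\]
and we regard $a=(a^{\alpha\beta})$ as a symmetric bilinear form. At the origin,
\begin{equation}\label{a}
a=\frac{t^2}{F^{nn}}E^{-1}(F^{\alpha\beta})E^{-T}\ge C^{-1}I,\qquad |Df|+|D^2f|+|DJ|\le C .
\end{equation}

\begin{lemma}\label{lem:str}
Let $V=(\dot P,\dot b,\dot t,\dot x,0,0)$ with $\dot P$ symmetric, and let $X_i\in\R^n$ be the $i$-th row of the matrix $(\dot P\ \ \dot b)$. Suppose that $X_i=0$ for $i\le m$ and $\kappa_i>0$ for $i>m$. Then, at $J(0)$,
\[
D^2f(V,V)\le2\sum_{i>m}\frac{a(X_i,X_i)}{\kappa_i}.
\]
\end{lemma}

\begin{proof}
Consider points $J$ near $J(0)$ with $p=0$, $s=0$ and $P>0$. Put $N=P^{-1}$, $g=Nb$ and $\chi=d-g\cdot b$. Multiplying out shows that
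\[
\mathbf B=\begin{pmatrix}-N&0&-g\\ 0&0&t\\ -g^T&t&\chi\end{pmatrix}
\quad\text{has inverse}\quad
\begin{pmatrix}-P&-b/t&0\\ -b^T/t&-d/t^2&1/t\\ 0&1/t&0\end{pmatrix}.
\]
So $(N,g,t,\chi)$ are linear coordinates on $\mathscr B_{e_n}$, and $t^{-1}[\mathbf B^{-1}]$ is the matrix $D^2u$ of \eqref{jet}. By \eqref{ift}, the set $\Gamma_F(e_n,c)$ is given locally by $\chi\le f-g\cdot b$. Therefore \eqref{str} says that
\[
f-g\cdot b\quad\text{is a locally concave function of }(N,g,t,x).
\]
Move along the straight line in these variables on which $J$ has initial velocity $V$. From $P=N^{-1}$ and $b=Pg$ we get $\dot b=\dot Pg+P\dot g$ and
\begin{gather*}
\ddot P=2\dot PN\dot P,\qquad \ddot b=\ddot Pg+2\dot P\dot g=2\dot PN\dot b,\\
(g\cdot b)^{\displaystyle\cdot\cdot}=2\dot g\cdot\dot b+g\cdot\ddot b=2\dot b\cdot N\dot b .
\end{gather*}
Concavity now gives
\[
D^2f(V,V)\le 2\dot b\cdot N\dot b-f_{P_{kl}}\ddot P_{kl}-f_{b_k}\ddot b_k=2\sum_{i,j}N_{ij}\,a(X_i,X_j).
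\]
If $\kappa_1>0$, we apply this at $J(0)$. Otherwise we apply it with $P=v_{yy}(0)+\varepsilon I$ and let $\varepsilon\downarrow0$.
\end{proof}

\section{The test function}

Fix $m\in\{1,\dots,n-1\}$ such that $\kappa_i>0$ for $i>m$. Only $m=1$ is needed for Theorem \ref{thm:main}. For $j,l\le m$ define
\[
\xi_j(z)=e_j-\sum_{i>m}\frac{Dv_{ij}(0)\cdot z}{\kappa_i}\,e_i,\qquad S_{jl}(z)=\xi_j^T\,v_{yy}\,\xi_l ,
\]
where $D$ is the gradient in all the variables $z$. The $m\times m$ matrix $S$ is of class $C^1$. Since $v_{yy}(0)$ is diagonal, we have $S_{jl}=v_{jl}+O(|z|^2)$ and
\begin{equation}\label{S}
S_{jj}=v_{jj}-\sum_{i>m}\frac{(Dv_{ij}(0)\cdot z)^2}{\kappa_i}+o(|z|^2).
\end{equation}
For $\zeta\in\R^m$, the vector $\sum\zeta_j\xi_j$ has length at least $|\zeta|$ in the metric of the level surface, and the second fundamental form takes on it a value at most $\zeta^TS\zeta$. By the min-max principle,
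\begin{equation}\label{minmax}
\text{the $j$-th smallest eigenvalue of $S(z)$ is at least }\kappa_j(y,v(z)),
\end{equation}
with equality at $z=0$.

\begin{lemma}\label{lem:test}
Let $\omega_1,\dots,\omega_m\ge0$ be constants. Let $\varphi$ be a $C^2$ function with $\sum_{j\le m}\omega_jS_{jj}\ge\varphi+o(|z|^2)$, the two sides being equal at $z=0$. Then, at $z=0$,
\[
L\varphi\le C\sum_{j\le m}\omega_j\Big(\kappa_j+\sum_{l\le m}|Dv_{jl}|+\sum_{l\le m<i}\frac{|v_{ijl}|}{\kappa_i}\Big).
\]
\end{lemma}

\begin{proof}
Let $J_j=\partial J/\partial y_j$ and
\[
R_j=D^2f(J_j,J_j)+f_t\,v_{jjs}+f_{x_n}v_{jj}+f_{p_k}v_{jjk}.
\]
Put $w=\sum_j\omega_jv_{jj}$ and $\Phi=\varphi+\sum_{j\le m<i}\omega_j(Dv_{ij}(0)\cdot z)^2/\kappa_i$. By \eqref{S}, $w\ge\Phi+o(|z|^2)$ with equality at $0$. We claim that, at $0$,
\begin{equation}\label{second}
L\varphi+2\sum_{j\le m<i}\omega_j\frac{a(Dv_{ij},Dv_{ij})}{\kappa_i}=L\Phi\le\sum_{j\le m}\omega_jR_j .
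\end{equation}
If $v\in C^4$, this is the second derivative test, because differentiating \eqref{veq} twice gives $Lv_{jj}=R_j$.

For $v\in C^3$ we use instead the second differences
\[
v^h_j(z)=h^{-2}\big(v(z+he_j)-2v(z)+v(z-he_j)\big),
\]
which converge to $v_{jj}$ in $C^1$ near $0$. Take the second difference of \eqref{veq} and expand $f$ to second order about $J(z)$. Since $J(z\pm he_j)-J(z)=\pm hJ_j+o(h)$ uniformly, we find $Lv_j^h\to R_j$ uniformly near $0$. For $\varepsilon>0$, the function $w-\Phi+\varepsilon|z|^2$ has a strict local minimum at $0$. Hence $\sum_j\omega_jv^h_j-\Phi+\varepsilon|z|^2$ has local minima at points $z_h\to0$, and $L$ of this function is nonnegative there. Letting $h\to0$ and then $\varepsilon\to0$ proves \eqref{second}.

It remains to estimate $R_j$ at the origin, where
\[
J_j=\big(v_{yyj},\,v_{ysj},\,v_{sj},\,(e_j,0),\,\kappa_je_j,\,0\big).
\]
Form $V_j$ from $J_j$ by replacing with zero the component $\kappa_je_j$ and those entries $v_{\alpha\beta j}$ of the first two components for which $\alpha\le m$ or $\beta\le m$. Each of these entries is a component of some $Dv_{jl}$ with $l\le m$. So by \eqref{a},
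\[
R_j\le D^2f(V_j,V_j)+C\Big(\kappa_j+\sum_{l\le m}|Dv_{jl}|\Big).
\]
The rows of $V_j$ are $X_i=0$ for $i\le m$ and $X_i=Dv_{ij}-\sum_{l\le m}v_{ijl}e_l$ for $i>m$. Lemma \ref{lem:str} and \eqref{a} give
\[
D^2f(V_j,V_j)\le2\sum_{i>m}\frac{a(Dv_{ij},Dv_{ij})}{\kappa_i}+C\sum_{l\le m<i}\frac{|v_{ijl}|}{\kappa_i}.
\]
When the last two inequalities are inserted in \eqref{second}, the terms $a(Dv_{ij},Dv_{ij})/\kappa_i$ cancel, and the lemma follows.
\end{proof}

\section{Proof of the theorems}

The estimate reduces to an ordinary differential inequality in the level.

\begin{proposition}\label{prop}
Let $u$ and $x_0$ be as in Section 2, and let $c=u(x_0)$. Suppose that $\psi\in C^2(\R)$ satisfies $\psi'(c)\ne0$, and that $\kappa_1\ge\psi(u)$ near $x_0$ with equality at $x_0$. Then
\[
\psi''(c)\le C\big(\psi(c)+|\psi'(c)|\big).
\]
\end{proposition}

\begin{proof}
We have $v_{11}(z)\ge\kappa_1(y,v(z))\ge\psi(c+s)$, with equality at $z=0$. Hence
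\[
Dv_{11}(0)=\psi'(c)\,e_n\ne0 .
\]
A nonnegative $C^1$ function has zero gradient wherever it vanishes, so $\kappa_1(x_0)=v_{11}(0)>0$. We may thus take $m=1$ in Section 3. By \eqref{minmax}, Lemma \ref{lem:test} applies with $\omega_1=1$ and $\varphi=\psi(c+s)$. Its left side is $\psi''(c)$, since $a^{nn}=1$. On its right side, $\kappa_1=\psi(c)$ and $|Dv_{11}|=|\psi'(c)|$, and the last sum vanishes because $v_{i11}(0)=0$ for $i\le n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{unif}, one constant $C$, depending only on $n$, $\lambda$, $d_0$, $\|F\|_{C^2}$ and $\|u\|_{C^3}$, serves in Proposition \ref{prop} for all $x_0\in\Omega$. Let
\[
A=C+1,\qquad \eta=\min\{\kappa^0,\kappa^1e^{-A}\},\qquad \psi(c)=\eta e^{Ac}.
\]
Then \eqref{est} is the inequality $\kappa_1\ge\psi(u)$, which holds on $\partial\Omega$. Suppose that it fails somewhere. Then $\eta>0$, and the continuous function $\kappa_1-\psi(u)$ attains a negative minimum $-\delta$ at some $x_0\in\Omega$. Proposition \ref{prop}, applied to $\psi-\delta$, gives $A^2\psi\le C(\psi+A\psi)$ at $c=u(x_0)$. This is impossible, because $C(1+A)=A^2-1$.
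\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $n-1-m$ be the minimum of the rank in $U$. We may assume $m\ge1$. Then $\kappa_i>0$ in $U$ for $i>m$, and the set $Z=\{\kappa_m=0\}$ is nonempty and closed in $U$. Suppose that $Z\ne U$. As $U$ is connected, there is a ball $B_R(x_1)\Subset U$ that is disjoint from $Z$ and has a boundary point $x_2\in Z$. Below, $K$ denotes positive constants that are uniform on this ball. They may depend on a lower bound for the $\kappa_i$ with $i>m$. Define
\[
\rho=\Big(\sum_{j\le m}\kappa_j^2\Big)^{1/2},\qquad Q=2\sum_{j\le m}\kappa_j-\rho .
\]
Then $Q\ge\sum_{j\le m}\kappa_j\ge\rho>0$ in $B_R(x_1)$. We claim that if a $C^2$ function $\psi$ touches $Q$ from below at $x_0\in B_R(x_1)$, then
\begin{equation}\label{visc}
F^{\alpha\beta}\psi_{\alpha\beta}\le K(Q+|D\psi|)\qquad\text{at }x_0 .
\end{equation}

Use the coordinates of Section 2 at $x_0$, and put $\tilde\psi(z)=\psi(y,v(z))$. Give matrices the Hilbert--Schmidt inner product. Since $Q$ is increasing in each $\kappa_j$, \eqref{minmax} gives $2\tr S-|S|\ge\tilde\psi$, with equality at $0$. Let $\rho_0=\rho(x_0)$ and $\Lambda=S(0)/\rho_0$, so that $\Lambda\ge0$ is diagonal and $|\Lambda|=1$. Write
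\[
\partial_\alpha S(0)=\mu_\alpha\Lambda+T_\alpha,\qquad \langle T_\alpha,\Lambda\rangle=0,\qquad |T|^2=\sum_\alpha|T_\alpha|^2 .
\]
Then $|S|=\langle S,\Lambda\rangle+|z_\alpha T_\alpha|^2/(2\rho_0)+o(|z|^2)$. With $\omega_j=2-\Lambda_{jj}\in[1,2]$ we obtain
\[
\sum_{j\le m}\omega_jS_{jj}\ge\tilde\psi+\frac{|z_\alpha T_\alpha|^2}{2\rho_0}+o(|z|^2).
\]
Comparing first derivatives at $0$ gives $\tilde\psi_\alpha=(2\tr\Lambda-1)\mu_\alpha+2\tr T_\alpha$. As $\tr\Lambda\ge1$, it follows that
\[
|Dv_{jl}(0)|\le|DS(0)|\le K(|D\tilde\psi|+|T|)\qquad\text{for }j,l\le m .
\]
Lemma \ref{lem:test}, together with $|v_{ijl}|\le|Dv_{jl}|$ and $a\ge C^{-1}I$, now yields
\[
L\tilde\psi+\frac{|T|^2}{C\rho_0}\le K\big(Q+|D\tilde\psi|+|T|\big).
\]
Since $K|T|\le|T|^2/(C\rho_0)+CK^2\rho_0$ and $\rho_0\le Q(x_0)$, we get $L\tilde\psi\le K(Q+|D\tilde\psi|)$ with a larger $K$. By \eqref{a} and the chain rule, $L\tilde\psi=(t^2/F^{nn})F^{\alpha\beta}\psi_{\alpha\beta}+\psi_nLv$ at the origin. This proves \eqref{visc}.

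We conclude with Hopf's barrier $\psi=\varepsilon(e^{-\gamma|x-x_1|^2}-e^{-\gamma R^2})$ on the annulus $R/2\le|x-x_1|\le R$. Choose $\gamma$ so large that $F^{\alpha\beta}\psi_{\alpha\beta}>K(\psi+|D\psi|)$ there, and then $\varepsilon>0$ so small that $\psi\le Q$ on the boundary of the annulus. A negative minimum of $Q-\psi$ would contradict \eqref{visc}. Hence $Q\ge\psi$, and $Q$ grows at least linearly along the radius from $x_2$ towards $x_1$. On the other hand, in the coordinates centred at $x_2$, \eqref{minmax} gives $0\le Q\le2\tr S$. The $C^1$ function $\tr S$ is nonnegative and vanishes at $0$, so $Q=o(|z|)$. This contradiction shows that $Z=U$.
\end{proof}

We end with two comments on Theorem \ref{thm:main}. First, the quantity $\varpi$ enters \cite{GX} through terms quadratic in the slope of the comparison function. At a contact point that slope is the third derivative $v_{11s}$, so these terms are at most $C|\psi'|$. This is why \eqref{est} has no third entry.

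Second, the comparison argument works for any $\psi$ with $\psi(0)\le\kappa^0$ and $\psi(1)\le\kappa^1$ such that $\psi'\neq0$ and $\psi''>C(\psi+|\psi'|)$ on $[0,1]$. With the same $A$ it therefore also gives
\[
\kappa^c\ge\max\Big\{\kappa^0\,\frac{e^{A(1-c)}-1}{e^A-1},\ \ \kappa^1\,\frac{e^{Ac}-1}{e^A-1}\Big\},
\]
which is positive for $0<c<1$ as soon as one of $\kappa^0$, $\kappa^1$ is positive.

\end{document}
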